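\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\HH}{HC_{\rm Hopf}}

\title{The Hopf-cyclic product by erasing letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

When a Hopf algebra $H$ acts on an algebra $A$, an invariant trace turns
Hopf-cyclic classes of $H$ into cyclic classes of $A$. This is the
characteristic map of Connes and Moscovici \cite{CM98,CM00}. Kaygun
\cite[Theorem 2.8]{Products} extended it to a pairing
\[
  \smile\colon \HH^p(C,M)\otimes \HH^q(A,M)\to HC^{p+q}(A),
\]
where $C$ is an $H$-module coalgebra acting equivariantly on the
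$H$-module algebra $A$. The ground field is arbitrary, and no relation
is imposed between the action and the coaction of $H$ on the
coefficients $M$. In this article we give an elementary proof of that
theorem in the same generality (Theorem~\ref{Main}), and we recover the
characteristic map from it (Theorem~\ref{Characteristic}).

One would like to define the product by the Alexander--Whitney formula,
pairing a front face with a back face. The obstacle is that front and
back refer to the order of the tensor factors, which the cyclic
operator changes. Earlier constructions get around this with
differential graded traces \cite{KR}, Yoneda extensions
\cite{Products}, the cyclic Eilenberg--Zilber theorem \cite{Rangipour},
or derived double functors \cite{Uniqueness}.

We remove the obstacle by separating the order that is cut from the
order that is rotated. Write the letters $0,\ldots,n$ into boxes
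arranged on a circle. The cyclic category acts on the boxes, while
faces are taken by erasing letters, and these two operations commute.
Functions of such arrangements $w$ compute cyclic cohomology in every
characteristic (Lemma~\ref{Resolution}). On them the product has a
single term,
\[
  (f\smile g)(w)=\big\langle f(w|_{[0,p]}),\ g(w|_{[p,p+q]})\big\rangle ,
\]
where the bracket lets $C$ act on $A$ factor by factor. Beyond the
definitions, the proof uses only the normal form of a morphism of the
cyclic category and the computation of $\Ext$ from a projective
resolution.

The last section is not needed for the proof. There we discuss earlier
work and the sources of our ingredients, and we check that the formula
gives Kaygun's pairing (Theorem~\ref{Comparison}). The equivariant and
crossed product pairings of \cite{Products} are not treated here.

Throughout, $k$ is a field of any characteristic, and $H$ is a Hopf
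algebra over $k$ with invertible antipode $S$ and augmentation ideal
$H^+=\ker\varepsilon$. Tensor products and duals are over $k$. Connes'
cyclic category $\Lambda$ contains the simplicial category $\Delta$ and
is generated by the morphisms $\partial_0$, $\sigma_0$ and $\tau$ in
all degrees. Each morphism $[n]\to[m]$ of $\Lambda$ is uniquely of the
form $\theta\tau^i$ with $\theta\in\Delta([n],[m])$ and $0\leq i\leq n$;
see \cite{Connes} or \cite[Section 6.1]{Loday}. A cocyclic module $X$
is a functor from $\Lambda$ to $k$-modules, and $k_\bullet$ is the
constant one. As in \cite{Products}, cyclic cohomology means
\[
  HC^*(X)=\Ext^*_\Lambda(k_\bullet,X).
\]
For a cyclic module $V$ we put $HC^*(V)=HC^*(V^*)$. This is canonically
the group $\Ext^*_\Lambda(V,k_\bullet^\vee)$ used in \cite{Products},
where $k_\bullet^\vee$ is the constant cyclic module, because
dualization is exact and takes projectives to injectives. Finally,
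$HC^*(A)$ is the cyclic cohomology of the usual cyclic module
$Cyc_n(A)=A^{\otimes n+1}$.

\section{Coalgebra actions and evaluation}

We fix a unital left $H$-module algebra $A$ and a counital left
$H$-module coalgebra $C$. We also fix a space $M$ that is both a left
$H$-module and a left $H$-comodule, with coaction
$m\mapsto m_{(-1)}\otimes m_{(0)}$.

\begin{defn}
  An equivariant action of $C$ on $A$ is a linear map
  $c\otimes a\mapsto ca$ from $C\otimes A$ to $A$ such that
  \[
    c(aa')=(c_{(1)}a)(c_{(2)}a'),\qquad c1=\varepsilon(c)1,\qquad
    h(ca)=(hc)a .
  \]
\end{defn}

For $V=C$ or $A$, let $T_n(V)=V^{\otimes n+1}\otimes M$. Write $L_h$
for the diagonal action of $h\in H$ on this space, and put
\[
  \rho(v_0\otimes\cdots\otimes v_n\otimes m)
  =v_1\otimes\cdots\otimes v_n\otimes m_{(-1)}v_0\otimes m_{(0)} .
\]
The inverse of $\rho$ brings the last factor $v_n$ to the front as
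$S^{-1}(m_{(-1)})v_n$. By coassociativity, $\rho^r$ moves $r$ factors
as one block: for $0\leq r\leq n+1$,
\begin{equation}\label{Block}
  \rho^r(y\otimes z\otimes m)=z\otimes m_{(-1)}y\otimes m_{(0)}
  \qquad (y\in V^{\otimes r},\ z\in V^{\otimes n+1-r}).
\end{equation}

\begin{defn}[\cite{Bivariant,Products}]
  Number the tensor slots from $0$. The para-cocyclic module
  $T_\bullet(C)$ has $\tau=\rho$; its $\partial_0$ comultiplies slot
  $0$, and its $\sigma_0$ applies the counit to slot $1$. The
  para-cyclic module $T_\bullet(A)$ has $\tau=\rho^{-1}$; its
  $\partial_0$ multiplies slots $0$ and $1$, and its $\sigma_0$ inserts
  $1$ after slot $0$. The other structure maps are obtained by
  composing these with powers of $\tau$.

  Let $J_\bullet(V)$ be the smallest graded subspace of $T_\bullet(V)$
  that is stable under $H$, $\tau^{\pm1}$, $\partial_0$ and $\sigma_0$
  and contains, in each degree $n$, the images of $\tau^{n+1}-1$ and of
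  all commutators $[L_h,\tau^i]$. The Hopf-(co)cyclic module of $(V,M)$
  is
  \[
    C_\bullet(V,M)=T_\bullet(V)\big/\big(J_\bullet(V)+H^+T_\bullet(V)\big),
  \]
  and $\HH^*(V,M)$ is its cyclic cohomology.
\end{defn}

The relations in this quotient are easier to handle in terms of $\rho$
alone. Set
\[
  N_n(V)=(\rho^{n+1}-1)T_n(V)+\sum_{i\in\mathbb{Z}}\rho^i\big(H^+T_n(V)\big).
\]

\begin{lem}\label{Relations}
  We have $N_n(V)\subseteq J_n(V)+H^+T_n(V)$, with equality for $V=C$.
\end{lem}

\begin{proof}
  The inclusion follows from $\rho^iL_h=L_h\rho^i-[L_h,\rho^i]$. Now let
  $V=C$. The space $N_n(C)$ is stable under $\rho^{\pm1}$, and it is
  stable under $H$ because it contains $H^+T_n(C)$. It contains the
  image of $[L_h,\rho^i]=[L_{h-\varepsilon(h)1},\rho^i]$. So we need
  only show that $N_\bullet(C)$ is stable under $\partial_0$ and
  $\sigma_0$.

  Let $u$ be the comultiplication or the counit of $C$. Let
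  $u_r\colon T_n(C)\to T_{n'}(C)$ apply $u$ in slot $r$, where
  $n'=n\pm1\geq0$. As $u$ is $H$-linear, so is $u_r$, and \eqref{Block}
  gives
  \[
    u_0\rho^r=\rho^ru_r\quad(0\leq r\leq n),\qquad
    u_0\rho^{n+1}=\rho^{n'+1}u_0 .
  \]
  Hence $u_0\rho^{j(n+1)+r}=\rho^{j(n'+1)+r}u_r$ for all
  $j\in\mathbb{Z}$. Therefore $u_0$ maps $N_n(C)$ into $N_{n'}(C)$, and
  so does every $u_r=\rho^{-r}u_0\rho^r$. Both $\partial_0$ and
  $\sigma_0$ are of this form.
\end{proof}

\begin{defn}
  A cocyclic pairing $X\times Y\to Z$ of cocyclic modules is a family
  of bilinear maps $\langle\ ,\ \rangle\colon X^n\times Y^n\to Z^n$ with
  $\langle\lambda x,\lambda y\rangle=\lambda\langle x,y\rangle$ for every
  morphism $\lambda$ of $\Lambda$.
\end{defn}

\begin{prop}\label{Evaluation}
  Suppose that $C$ acts equivariantly on $A$. For
  $a=a_0\otimes\cdots\otimes a_n$ put
  \[
    \alpha_a(c^0\otimes\cdots\otimes c^n\otimes m)
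    =c^0a_0\otimes\cdots\otimes c^na_n\otimes m .
  \]
  Then $\alpha_a$ induces a map $C_n(C,M)\to C_n(A,M)$, and
  $\langle x,\psi\rangle(a)=\psi(\alpha_ax)$ is a cocyclic pairing
  \[
    C_\bullet(C,M)\times C_\bullet(A,M)^*\to Cyc_\bullet(A)^* .
  \]
\end{prop}

\begin{proof}
  The map $\alpha_a\colon T_n(C)\to T_n(A)$ is $H$-linear, since
  $h(ca)=(hc)a$. Moreover,
  \begin{equation}\label{Three}
    \partial_0\alpha_a\partial_0=\alpha_{\partial_0a},\qquad
    \sigma_0\alpha_a\sigma_0=\alpha_{\sigma_0a},\qquad
    \rho^{-1}\alpha_a\rho=\alpha_{\tau a},
  \end{equation}
  where $\tau a=a_n\otimes a_0\otimes\cdots\otimes a_{n-1}$. The first
  identity is $(c^0_{(1)}a_0)(c^0_{(2)}a_1)=c^0(a_0a_1)$, and the second
  is $\varepsilon(c^1)1=c^11$. For the third, both $\alpha_a\rho$ and
  $\rho\alpha_{\tau a}$ send $c^0\otimes\cdots\otimes c^n\otimes m$ to
  \[
    c^1a_0\otimes\cdots\otimes c^na_{n-1}\otimes
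    m_{(-1)}(c^0a_n)\otimes m_{(0)} .
  \]
  Thus $\alpha_a\rho^i=\rho^i\alpha_{\tau^ia}$ for all
  $i\in\mathbb{Z}$. Since $\tau^{n+1}a=a$, it follows that $\alpha_a$
  maps $N_n(C)$ into $N_n(A)$. By Lemma~\ref{Relations} it descends to
  the quotients. Applying $\psi$ to \eqref{Three} gives
  $\langle\lambda x,\lambda\psi\rangle=\lambda\langle x,\psi\rangle$ for
  the generators $\lambda=\partial_0,\sigma_0,\tau$ of $\Lambda$.
\end{proof}

\section{Words and the product}

\begin{defn}
  Let $W_n^m$ be the set of tuples $w=(w_0|\cdots|w_m)$ of possibly
  empty words in which, taken together, each of the letters
  $0,\ldots,n$ occurs exactly once. We call the $m+1$ positions boxes.
  For fixed $n$ these sets form a cocyclic set $W_n$: the coface
  $\partial_i$ inserts an empty box in position $i$, the codegeneracy
  $\sigma_i$ concatenates $w_i$ and $w_{i+1}$, and
  $\tau w=(w_1|\cdots|w_m|w_0)$.

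  For $I\subseteq\{0,\ldots,n\}$, let $w|_I$ be obtained by erasing the
  letters outside $I$ and renumbering the others $0,1,\ldots$ in
  increasing order of their values. All boxes are kept, so
  $w\mapsto w|_I$ is a map of cocyclic sets. We write $d_iw$ for the
  result of erasing the single letter $i$.
\end{defn}

We allow $n=-1$. Then all boxes are empty, and the linear span $kW_{-1}$
is $k_\bullet$.

\begin{lem}\label{Resolution}
  With the differential $d=\sum_i(-1)^id_i$, the sequence
  \[
    \cdots\to kW_2\to kW_1\to kW_0\to k_\bullet\to 0
  \]
  is a projective resolution in the category of cocyclic modules.
\end{lem}

\begin{proof}
  We have $d_id_j=d_{j-1}d_i$ for $i<j$, so $d^2=0$. Exactness can be
  checked for each $m$ separately. Let $s\colon W_n^m\to W_{n+1}^m$ raise
  every letter by one and then write $0$ at the beginning of box $0$.
  Then $d_0s=1$ and $d_{i+1}s=sd_i$, so $ds+sd=1$.

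  For a permutation $\pi$ of $\{0,\ldots,n\}$, let
  $e_\pi=(\pi(0)|\cdots|\pi(n))\in W_n^n$. Every $w\in W_n^m$ is uniquely
  of the form $\theta e_\pi$ with $\theta\in\Delta([n],[m])$. Indeed,
  $\pi$ lists the letters of $w$ from left to right, and $\theta(i)$ is
  the box containing $\pi(i)$. Each $e_\pi$ is in turn uniquely
  $\tau^ie_{\pi'}$ with $0\leq i\leq n$ and $\pi'(0)=0$. By the normal
  form in $\Lambda$, the $e_{\pi'}$ therefore generate $W_n$ freely.
  Hence $\Hom_\Lambda(kW_n,X)$ is a sum of $n!$ copies of $X^n$, which is
  an exact functor of $X$.
\end{proof}

Consequently $HC^*(X)$ is the cohomology of the complex
$K^*(X)=\Hom_\Lambda(kW_*,X)$. An $n$-cochain is a function $f$ that
assigns to each $w\in W_n^m$ an element $f(w)\in X^m$, subject to
$f(\lambda w)=\lambda f(w)$. Its coboundary is
$(df)(w)=\sum_i(-1)^if(d_iw)$.

\begin{thm}\label{Main}
  Let $C$ act equivariantly on $A$, and let $M$ be any
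  $H$-module/comodule. For all $p,q\geq0$, the formula
  \begin{equation}\label{Cup}
    (f\smile g)(w)=\big\langle f(w|_{[0,p]}),\ g(w|_{[p,p+q]})\big\rangle ,
  \end{equation}
  with the bracket of Proposition~\ref{Evaluation}, defines a pairing
  \[
    \smile\colon \HH^p(C,M)\otimes \HH^q(A,M)\to HC^{p+q}(A).
  \]
\end{thm}

\begin{proof}
  The argument applies to any cocyclic pairing $X\times Y\to Z$. Let
  $f\in K^p(X)$, $g\in K^q(Y)$ and $n=p+q$. Erasing letters, $f$, $g$
  and the bracket all commute with $\Lambda$, so $f\smile g\in K^n(Z)$.
  For $w\in W_{n+1}^m$ we have
  \begin{align*}
    (df\smile g)(w)&=\sum_{i=0}^{p+1}(-1)^i
      \big\langle f(w|_{[0,p+1]\setminus\{i\}}),\ g(w|_{[p+1,n+1]})\big\rangle,\\
    (-1)^p(f\smile dg)(w)&=\sum_{i=p}^{n+1}(-1)^i
      \big\langle f(w|_{[0,p]}),\ g(w|_{[p,n+1]\setminus\{i\}})\big\rangle .
  \end{align*}
  The last term of the first sum cancels the first term of the second.
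  The remaining terms are $(-1)^i(f\smile g)(d_iw)$ for
  $0\leq i\leq n+1$. Thus
  \begin{equation}\label{Leibniz}
    d(f\smile g)=df\smile g+(-1)^pf\smile dg ,
  \end{equation}
  and the product passes to cohomology.
\end{proof}

\begin{rem}
  Formula \eqref{Cup} is finite, since a cochain is determined by its
  values on the generators. For example, take $p=q=1$, $x=f(0|1)$ and
  $y=g(0|1)$. The product is given by the two values
  \[
    (f\smile g)(0|1|2)=\langle\partial_2x,\partial_0y\rangle,\qquad
    (f\smile g)(0|2|1)=\langle\partial_1x,\partial_0\tau y\rangle .
  \]
\end{rem}

We now recover \cite[Theorem 2.10]{Products}. Let $(\delta,\sigma)$ be a
modular pair in involution, with $\delta$ a character and $\sigma$
group-like. In our left-handed convention, $k_{(\sigma,\delta)}$ is $k$
with action $h\cdot1=\delta(Sh)$ and coaction $1\mapsto\sigma\otimes1$.
As usual \cite{HKRS,Bialgebra}, the Connes--Moscovici cocyclic module is
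identified with $C_\bullet(H,k_{(\sigma,\delta)})$ by sending
$h^1\otimes\cdots\otimes h^n$ to the class of
$1\otimes h^1\otimes\cdots\otimes h^n\otimes1$.

\begin{thm}\label{Characteristic}
  Let $C=H$ act on $A$ by the given action, and let
  $M=k_{(\sigma,\delta)}$. Suppose that $t\colon A\to k$ is linear, with
  $t(ha)=\delta(h)t(a)$ and $t(aa')=t(a'\sigma(a))$. Then $t$ defines a
  class in $\HH^0(A,M)$, and the product with this class is the
  Connes--Moscovici characteristic map, induced by
  \[
    \gamma(h^1\otimes\cdots\otimes h^n)(a_0\otimes\cdots\otimes a_n)
    =t\big(a_0\,h^1(a_1)\cdots h^n(a_n)\big).
  \]
\end{thm}

\begin{proof}
  Put $\psi^n(a_0\otimes\cdots\otimes a_n\otimes1)=t(a_0\cdots a_n)$.
  These functionals are compatible with $\partial_0$ and $\sigma_0$, and
  the two hypotheses give $\psi^nL_h=\varepsilon(h)\psi^n$ and
  $\psi^n\tau=\psi^n$. So they vanish on
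  $J_\bullet(A)+H^+T_\bullet(A)$ and define a morphism
  $k_\bullet\to C_\bullet(A,M)^*$. The corresponding $0$-cocycle is
  $g(w)=\psi^m$ for $w\in W_0^m$. By \eqref{Cup},
  \[
    (f\smile g)(w)=\langle f(w),\psi^m\rangle=\gamma(f(w))
    \qquad(w\in W_p^m).\qedhere
  \]
\end{proof}

\section{Comparison with earlier constructions}

Extensions of the characteristic map to higher traces were found by
Crainic \cite{Crainic} and Gorokhovsky \cite{Gorokhovsky}. For stable
anti-Yetter--Drinfeld coefficients, products were constructed by
Khalkhali and Rangipour \cite{KR} and by Nikonov and Sharygin \cite{NS}.
The two proofs closest to ours are those of Kaygun \cite{Products} and
Rangipour \cite{Rangipour}. The evaluation map of
Proposition~\ref{Evaluation} and the identities \eqref{Three} come from
these two papers. In \cite[Lemma 2.6]{Products} the passage to the
quotient is checked on the generators of $J_\bullet(C)$.
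Lemma~\ref{Relations} supplies the further fact that cofaces and
codegeneracies produce no new relations in $C_\bullet(C,M)$.

After the evaluation map, Kaygun applies a diagonal $\Hom$ functor to one
Yoneda extension and splices the result with another. In
\cite{Uniqueness} he recasts this in terms of derived double functors.
Remark 4.7 of that paper points out that an Alexander--Whitney formula
can be written once one chooses a cosimplicial injective resolution of
one argument and a simplicial projective resolution of the other.
Rangipour uses the cyclic Eilenberg--Zilber theorem instead. There the
Alexander--Whitney map needs higher correction terms, obtained by
acyclic models \cite{HJ} or by perturbation \cite{Bauval}. In our proof
all of this is replaced by Lemma~\ref{Resolution}, a single explicit
resolution that does not depend on the modules being paired.

The combinatorial objects in that lemma are known. The set $W_n^m$ is the
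set of morphisms $[n]\to[m]$ in the category $\Delta S$ of Fiedorowicz
and Loday \cite{FL}, and the contractibility of the simplicial set of
permutations appears there. The complex $K^*(k_\bullet)$ is the cochain
complex of the simplicial set of circular permutations, which Mn\"ev
\cite{Mnev} showed to be a $K(\mathbb{Z},2)$. Lemma~\ref{Resolution} can
be read as a version of this fact with coefficients. The computation
\eqref{Leibniz} is the classical one for cup products. Our contribution
is the use of this resolution to construct the Hopf-cyclic product.

We finish by identifying our product with Kaygun's. A sign is unavoidable
in the statement, since it depends on how Yoneda extensions are
identified with cocycles.

\begin{thm}\label{Comparison}
  The pairing of Theorem~\ref{Main} is the pairing of
  \cite[Theorem 2.8]{Products}, up to a sign that depends only on $p$
  and $q$.
\end{thm}

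\begin{proof}
  Put $X=C_\bullet(C,M)$ and $V=C_\bullet(A,M)$. For a cocyclic module
  $U$, let $F(U)$ be the cyclic module with terms $\Hom_k(U^n,V_n)$, on
  which $\lambda$ acts by $\varphi\mapsto V(\lambda)\,\varphi\,U(\lambda)$.
  The functor $U\mapsto F(U)^*$ is covariant and exact, and
  $F(k_\bullet)=V$. By \eqref{Three}, $a\mapsto\alpha_a$ is a morphism
  $\alpha\colon Cyc_\bullet(A)\to F(X)$.

  Let $\xi\in HC^p(X)$ and $\nu\in HC^q(V^*)$. For $p\geq1$, Kaygun
  represents $\xi$ by an exact sequence
  \[
    E\colon\quad 0\to X\to U_p\to\cdots\to U_1\to k_\bullet\to0,
  \]
  splices $F(E)$ with an extension representing $\nu$, and pulls back
  along $\alpha$. Splicing with an exact sequence $E$ agrees, up to a
  sign depending only on the degrees, with the composite $c_E$ of the
  connecting homomorphisms of its short exact pieces
  \cite[Sections III.6 and III.9]{MacLane}. Thus $\xi=\pm c_E(1)$ with
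  $1\in HC^0(k_\bullet)$, and Kaygun's product is
  $\pm\alpha^*c_{F(E)^*}(\nu)$.

  The formula $\langle u,\psi\rangle(\varphi)=\psi(\varphi(u))$ defines a
  cocyclic pairing $U\times V^*\to F(U)^*$, natural in $U$. For $U=X$,
  its composite with $\alpha^*$ is the pairing of
  Proposition~\ref{Evaluation}. Fix a cocycle $g$ representing $\nu$. By
  \eqref{Leibniz}, $f\mapsto f\smile g$ is a chain map
  \[
    K^*(U)\to K^{*+q}(F(U)^*),
  \]
  natural in $U$. Both sides are exact functors of $U$, so this map
  commutes with connecting homomorphisms. For $U=k_\bullet$ it sends the
  constant cochain $1$ to $g$. Therefore
  $c_E(1)\smile\nu=c_{F(E)^*}(\nu)$, and applying $\alpha^*$ proves the
  claim. For $p=0$ the class $\xi$ is a morphism $k_\bullet\to X$, and
  the same argument applies with the maps it induces in place of the
  connecting homomorphisms.
\end{proof}

\begin{thebibliography}{99}

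\bibitem{Bauval}
A.~Bauval, \emph{Th\'eor\`eme d'Eilenberg--Zilber en homologie cyclique
enti\`ere}, arXiv:1611.08437.

\bibitem{Connes}
A.~Connes, \emph{Cohomologie cyclique et foncteurs ${\rm Ext}^n$},
C. R. Acad. Sci. Paris S\'er. I \textbf{296} (1983), 953--958.

\bibitem{CM98}
A.~Connes and H.~Moscovici, \emph{Hopf algebras, cyclic cohomology and
the transverse index theorem}, Comm. Math. Phys. \textbf{198} (1998),
199--246.

\bibitem{CM00}
A.~Connes and H.~Moscovici, \emph{Cyclic cohomology and Hopf symmetry},
arXiv:math/0002125.

\bibitem{Crainic}
M.~Crainic, \emph{Cyclic cohomology of Hopf algebras}, J. Pure Appl.
Algebra \textbf{166} (2002), 29--66.

\bibitem{FL}
Z.~Fiedorowicz and J.-L.~Loday, \emph{Crossed simplicial groups and their
associated homology}, Trans. Amer. Math. Soc. \textbf{326} (1991), 57--87.

\bibitem{Gorokhovsky}
A.~Gorokhovsky, \emph{Secondary characteristic classes and cyclic
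cohomology of Hopf algebras}, Topology \textbf{41} (2002), 993--1016.

\bibitem{HKRS}
P.~M.~Hajac, M.~Khalkhali, B.~Rangipour and Y.~Sommerh\"auser,
\emph{Hopf-cyclic homology and cohomology with coefficients},
C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 667--672.

\bibitem{HJ}
C.~E.~Hood and J.~D.~S.~Jones, \emph{Some algebraic properties of cyclic
homology groups}, $K$-Theory \textbf{1} (1987), 361--384.

\bibitem{Bialgebra}
A.~Kaygun, \emph{Bialgebra cyclic homology with coefficients},
$K$-Theory \textbf{34} (2005), 151--194.

\bibitem{Products}
A.~Kaygun, \emph{Products in Hopf-cyclic cohomology}, arXiv:0710.2559.

\bibitem{Uniqueness}
A.~Kaygun, \emph{Uniqueness of pairings in Hopf-cyclic cohomology},
arXiv:0808.3202.

\bibitem{Bivariant}
A.~Kaygun and M.~Khalkhali, \emph{Bivariant Hopf cyclic cohomology},
Comm. Algebra \textbf{38} (2010), 2513--2537.

\bibitem{KR}
M.~Khalkhali and B.~Rangipour, \emph{Cup products in Hopf-cyclic
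cohomology}, arXiv:math/0411003.

\bibitem{Loday}
J.-L.~Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{MacLane}
S.~Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem{Mnev}
N.~Mn\"ev, \emph{$K(\mathbb{Z},2)$ out of circular permutations},
arXiv:2406.01625.

\bibitem{NS}
I.~Nikonov and G.~Sharygin, \emph{Pairings in Hopf-cyclic cohomology of
algebras and coalgebras with coefficients}, arXiv:math/0610615.

\bibitem{Rangipour}
B.~Rangipour, \emph{Cup products in Hopf cyclic cohomology via cyclic
modules I}, arXiv:0710.2623.

\end{thebibliography}

\end{document}
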